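\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sg}{{\mathfrak S}}
\newcommand{\x}{{\mathbf x}}
\newcommand{\ps}{\mathbf{ps}}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Dex}{DEX}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\diag}{diag}

\title[Unimodality by removing short cycles]
{Unimodality of Eulerian quasisymmetric functions by removing short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05E05; Secondary 05A15, 05A30}

\begin{document}

\begin{abstract}
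We give short proofs of two theorems of Henderson and Wachs: the cycle type
Eulerian quasisymmetric functions are Schur-positive and Schur-unimodal, and
the cycle type $(q,p)$-Eulerian polynomials are $t$-unimodal. The first is
proved by an induction which removes one cycle length at a time, each step
being an application of Pieri's rule. The second then follows by merging two
decreasing sequences.
\end{abstract}

\maketitle

\section{Introduction}

Counting the permutations in $\sg_n$ by excedances gives the Eulerian
polynomial, whose coefficients are symmetric and unimodal. Brenti \cite{br}
found that both properties survive restriction to a conjugacy class.
Shareshian and Wachs \cite{sw} conjectured two refinements of this, one for
symmetric functions and one which keeps track of descents and the major index.
Both were proved by Henderson and Wachs \cite{hw}. The purpose of this note is
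to give simpler proofs, starting from the same identities of \cite{sw}.

We begin with the definitions. An \emph{excedance} of $\sigma\in\sg_n$ is a
position $i$ with $\sigma(i)>i$, and a \emph{descent} is a position $i$ with
$\sigma(i)>\sigma(i+1)$. Write $\exc(\sigma)$ and $\des(\sigma)$ for the
numbers of these, $\maj(\sigma)$ for the sum of the descents, and
$\lambda(\sigma)$ for the cycle type. In the word $\sigma(1)\cdots\sigma(n)$,
put a bar on each letter in an excedance position. The descent set of the
resulting word, for the order $\bar1<\cdots<\bar n<1<\cdots<n$, is denoted by
$\Dex(\sigma)$. For $S\subseteq[n-1]:=\{1,\dots,n-1\}$, the fundamental
quasisymmetric function in $\x=(x_1,x_2,\dots)$ is
\[
F_{S,n}:=\sum_{\substack{i_1\ge\cdots\ge i_n\ge1\\ i_s>i_{s+1}\text{ for }s\in S}}
x_{i_1}\cdots x_{i_n}.
\]
For $\lambda\vdash n$ and $j\in\N$, the \emph{cycle type Eulerian
quasisymmetric function} is
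\[
Q_{\lambda,j}:=\sum_{\substack{\lambda(\sigma)=\lambda\\ \exc(\sigma)=j}}
F_{\Dex(\sigma),n}.
\]
In particular $Q_{(1),0}=h_1$, and the empty permutation gives
$Q_{\varnothing,0}=1$.

Each $Q_{\lambda,j}$ is a symmetric function \cite[Theorem 5.8]{sw}, and we
need two identities for these functions. Let $m_i=m_i(\lambda)$ be the number
of parts of $\lambda$ equal to $i$. Square brackets denote plethysm, with $t$
treated as a variable, so that $p_r[f]=f(x_1^r,x_2^r,\dots;t^r)$. By
\cite[Corollary 6.1]{sw},
\begin{equation}\label{prodeq}
\sum_jQ_{\lambda,j}\,t^j=\prod_{i\ge1}h_{m_i}\Bigl[\sum_jQ_{(i),j}\,t^j\Bigr].
\end{equation}
The fixed-point-free part of \cite[Theorem 1.2]{sw} reads
\begin{equation}\label{dereq}
\sum_{\mu:\,m_1(\mu)=0}\ \sum_jQ_{\mu,j}\,t^j
=\Bigl(1-\sum_{r\ge2}(t+t^2+\cdots+t^{r-1})\,h_r\Bigr)^{-1}.
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{hw}}]\label{schurthm}
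Let $\lambda\vdash n$ and $k=m_1(\lambda)$. Every $Q_{\lambda,j}$ is
Schur-positive, and $Q_{\lambda,j}=Q_{\lambda,n-k-j}$ for $0\le j\le n-k$.
Moreover, $Q_{\lambda,j}-Q_{\lambda,j-1}$ is Schur-positive for
$1\le j\le\frac{n-k}{2}$.
\end{thm}

\noindent
The proof in \cite{hw} solves for $Q_{(n),j}$ in terms of Lie characters by
plethystic inversion. It then uses species to realize $Q_{\lambda,j}$ on a
space of marked forests modulo the Lie relations, chooses a basis of that
space, and shows that a raising map is injective by a theorem of Proctor, Saks
and Sturtevant. Our proof, in Section 2, needs none of these steps, because it
never solves for $Q_{(n),j}$. We show instead that the form of \eqref{dereq}
persists when the $2$-cycles are also forbidden, then the $3$-cycles, and so
on. At each stage the next $Q_{(n),j}$ appear as the terms of lowest degree.
Unimodality is carried through the induction by characters of $SL_2$, a
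classical device (see \cite{st1} and \cite[I.8, Example 4]{mac}).

The second theorem concerns the \emph{cycle type $(q,p)$-Eulerian polynomial}
\[
A_\lambda^{\maj,\des,\exc}(q,p,q^{-1}t)=\sum_ja_{\lambda,j}(q,p)\,t^j
:=\sum_{\lambda(\sigma)=\lambda}
q^{\maj(\sigma)-\exc(\sigma)}p^{\des(\sigma)}t^{\exc(\sigma)}.
\]
Put $\ps_m(f)=f(1,q,\dots,q^{m-1},0,0,\dots)$ and
$(p;q)_{n+1}=\prod_{i=0}^n(1-pq^i)$. If $\lambda=(\mu,1^k)\vdash n$ with
$m_1(\mu)=0$, then by \cite[Lemma 2.4]{sw},
\begin{equation}\label{speceq}
a_{\lambda,j}(q,p)=(p;q)_{n+1}\sum_{m\ge0}p^m\sum_{i=0}^kq^{im}\,
\ps_m(Q_{(\mu,1^{k-i}),j}).
\end{equation}

\begin{thm}[{\cite[Theorem 1.2]{hw}}]\label{pqthm}
Let $\lambda\vdash n$ and $k=m_1(\lambda)$. Then
$a_{\lambda,j}(q,p)=a_{\lambda,n-k-j}(q,p)$ for $0\le j\le n-k$, and
\[
a_{\lambda,j}(q,p)-a_{\lambda,j-1}(q,p)\in\N[q,p]
\qquad\text{for }1\le j\le\tfrac{n-k}{2}.
\]
\end{thm}

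\noindent
We prove this in Section 3. As in \cite{hw}, we pass from Theorem
\ref{schurthm} to fundamental quasisymmetric functions and apply
\eqref{speceq}. Treating the sum over $i$ term by term introduces signs, which
are cancelled in \cite[Lemma 3.1]{hw} by an inductive identity on shuffles. We
evaluate that sum first, so that no signs arise.

The symmetry assertions in both theorems are due to Shareshian and Wachs
\cite[Theorems 5.9 and 5.13]{sw}. We do not assume them, as they come out of
the same proofs.

\section{Proof of Theorem \ref{schurthm}}

We work with formal sums of homogeneous symmetric functions, one in each
degree, with coefficients in $\Q[t,t^{-1}]$. Degree always means degree in
$\x$. For $a\in\N$, put
\[
\chi_a:=t^a+t^{a-2}+\cdots+t^{-a}.
\]
Call a series \emph{effective} if each of its homogeneous components is an
$\N$-linear combination of products $s_\rho\chi_a$, where $s_\rho$ is a Schur
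function. Sums of effective series are clearly effective. The only
representation theory we need is the following standard fact.

\begin{lemma}\label{closurelem}
If $f$ and $g$ are effective, so is $fg$. If $f$ is effective and homogeneous,
so is $s_\nu[f]$ for every partition $\nu$.
\end{lemma}

\begin{proof}
We may assume that $f$ and $g$ are homogeneous. Choose $N$ at least as large
as all the degrees involved, so that nothing is lost by setting $x_i=0$ for
$i>N$. Finite-dimensional polynomial representations of
$GL_N(\C)\times SL_2(\C)$ are completely reducible. The characters of the
irreducible ones, evaluated at $(\diag(x_1,\dots,x_N),\diag(t,t^{-1}))$, are
the products $s_\rho(x_1,\dots,x_N)\chi_a$ with $\rho$ having at most $N$
parts (see \cite[Lectures 6, 11 and 15]{fh}). So in degrees up to $N$,
being effective is the same as being the character of such a representation.
Now $fg$ is the character of a tensor product, and $s_\nu[f]$ is the character
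obtained by applying the Schur functor indexed by $\nu$.
\end{proof}

Write $H[f]:=\sum_{m\ge0}h_m[f]$. Here is the induction.

\begin{prop}\label{mainprop}
For each $i\ge2$, let $L_i$ be homogeneous of degree $i$. If
\[
\prod_{i\ge2}H[L_i]=(1-W)^{-1}
\]
with $W$ effective, then every $L_i$ is effective.
\end{prop}

\begin{proof}
For $n\ge2$, define $W_n$ by
\[
\prod_{i\ge n}H[L_i]=(1-W_n)^{-1}.
\]
Up to degree $n$ the product equals $1+L_n$. Hence $W_n=L_n+U_n$, where $U_n$
has terms only in degrees greater than $n$. It therefore suffices to show that
every $W_n$ is effective, and we know this for $W_2=W$.

Suppose that $W_n$ is effective, so that $L_n$ and $U_n$ are too. By
definition,
\[
1-W_{n+1}=(1-L_n-U_n)\,H[L_n].
\]
Pieri's rule $h_1h_m-h_{m+1}=s_{(m,1)}$, for $m\ge1$, turns this into
\begin{equation}\label{receq}
W_{n+1}=U_n\,H[L_n]+\sum_{m\ge1}s_{(m,1)}[L_n].
\end{equation}
The right-hand side is effective by Lemma \ref{closurelem}.
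\end{proof}

\begin{proof}[Proof of Theorem \ref{schurthm}]
For any partition $\lambda$, put $d=|\lambda|-m_1(\lambda)$ and
\[
R_\lambda:=\sum_jQ_{\lambda,j}\,t^{2j-d}.
\]
Replace $t$ by $t^2$ in \eqref{prodeq} and multiply by $t^{-d}$. Since
$d=\sum_{i\ge2}im_i$ and $h_m[t^{-i}f]=t^{-im}h_m[f]$, the result is
\begin{equation}\label{Rprodeq}
R_\lambda=\prod_{i\ge1}h_{m_i}[R_{(i)}].
\end{equation}
Likewise, replacing $t$ by $t^2$ and each $x_i$ by $t^{-1}x_i$ in
\eqref{dereq} gives the second equality in
\[
\prod_{i\ge2}H[R_{(i)}]=\sum_{\mu:\,m_1(\mu)=0}R_\mu
=\Bigl(1-\sum_{r\ge2}h_r\chi_{r-2}\Bigr)^{-1},
\]
the first being a consequence of \eqref{Rprodeq}. By Proposition
\ref{mainprop}, $R_{(i)}$ is effective for all $i\ge2$, and so is
$R_{(1)}=h_1$. By \eqref{Rprodeq} and Lemma \ref{closurelem}, every
$R_\lambda$ is effective.

Thus $R_\lambda=\sum_af_a\chi_a$, where each $f_a$ is a Schur-positive
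symmetric function not involving $t$. The coefficient of $t^{2j-d}$ is
\[
Q_{\lambda,j}=f_{|d-2j|}+f_{|d-2j|+2}+f_{|d-2j|+4}+\cdots.
\]
This is Schur-positive and is unchanged when $j$ is replaced by $d-j$. For
$1\le j\le d/2$ it gives $Q_{\lambda,j}-Q_{\lambda,j-1}=f_{d-2j}$.
\end{proof}

\begin{exam}
Starting from $W_2=\sum_{r\ge2}h_r\chi_{r-2}$, we have $R_{(2)}=h_2$. Since
$s_{(1,1)}[h_2]=s_{(3,1)}$, one application of \eqref{receq} gives
\[
W_3=h_3\chi_1+(h_4\chi_2+s_{(3,1)})+(h_5\chi_3+h_3h_2\chi_1)+\cdots.
\]
Later steps add no terms of degree less than $6$, so the three components
shown are $R_{(3)}$, $R_{(4)}$ and $R_{(5)}$. For instance, the functions
$Q_{(4),j}$ for $j=1,2,3$ are $s_{(4)}$, $s_{(4)}+s_{(3,1)}$ and $s_{(4)}$.
\end{exam}

\begin{rmk}
The recursion \eqref{receq} is a version, for characters, of Lazard's
elimination in free Lie algebras \cite[Chapter 0]{reu}. Related recursions
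occur in Reutenauer's computation of the characters of the derived series
\cite[Chapter 8]{reu} and in Doran's proof of a Schur-positivity conjecture of
Reutenauer \cite{dor}. By the Poincar\'e--Birkhoff--Witt theorem, $\sum_iL_i$
is the character of the free Lie algebra generated by a module with character
$W$. This explains the appearance of Lie characters in \cite{hw}, but it plays
no part in the proof above.
\end{rmk}

\section{Proof of Theorem \ref{pqthm}}

Fix $d\ge0$ and $k\ge0$, and put $n=d+k$. For a homogeneous quasisymmetric
function $f$ of degree $d$, define
\[
\Phi(f):=(p;q)_{n+1}\sum_{m\ge0}p^m\,\ps_m(f)\,\ps_{m+1}(h_k).
\]
The next lemma is equivalent to the positivity assertion of
\cite[Proposition 3.2]{hw}. We prove it directly by the sorting argument from
Stanley's theory of $P$-partitions \cite{st0}.

\begin{lemma}\label{mergelem}
If $d\ge1$ and $S\subseteq[d-1]$, then $\Phi(F_{S,d})\in\N[q,p]$.
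\end{lemma}

\begin{proof}
Writing $a_0$ for $m$, the sum in the definition of $\Phi(F_{S,d})$ enumerates
the pairs of integer sequences
\[
a_0\ge a_1\ge\cdots\ge a_d\ge0,\qquad a_0\ge b_1\ge\cdots\ge b_k\ge0
\]
such that $a_s>a_{s+1}$ for all $s\in S\cup\{0\}$. The weight of a pair is
$p^{a_0}q^{a_1+\cdots+a_d+b_1+\cdots+b_k}$.

Merge the $a$'s and $b$'s into one sequence $c_0\ge c_1\ge\cdots\ge c_n$,
placing $a$'s before $b$'s in case of a tie. The pattern of the merge is a
shuffle $w=w_0\cdots w_n$ of the symbols $a_0\cdots a_d$ and $b_1\cdots b_k$,
with $w_0=a_0$. Let $D(w)$ be the set of positions $i$ such that $w_iw_{i+1}$
is either a $b$ followed by an $a$, or $a_sa_{s+1}$ with $s\in S\cup\{0\}$.

The pairs with pattern $w$ correspond bijectively to the weakly decreasing
sequences $c\in\N^{n+1}$ with $c_i>c_{i+1}$ for all $i\in D(w)$. Indeed, these
inequalities are clearly necessary. Conversely, if they hold and we split $c$
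according to $w$, then each $b$ is strictly larger than every later $a$, so
the rule for ties is obeyed. Also $a_s>a_{s+1}$ for $s\in S\cup\{0\}$, because
these two symbols are either adjacent in $w$ or separated by a $b$.

With $c_{n+1}:=0$, the weight is $\prod_{i=0}^n(pq^i)^{c_i-c_{i+1}}$. The
exponents range independently over $\N$, except that those with $i\in D(w)$
must be positive. Summing the geometric series gives
\[
\Phi(F_{S,d})=\sum_w\ \prod_{i\in D(w)}pq^i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{pqthm}]
Write $\lambda=(\mu,1^k)$, where $\mu\vdash d=n-k$. By \eqref{prodeq} we have
$Q_{(\mu,1^{k-i}),j}=Q_{\mu,j}h_{k-i}$. Collecting the monomials of $h_k$
according to the power of $x_{m+1}$ gives
\[
\sum_{i=0}^kq^{im}\,\ps_m(h_{k-i})=\ps_{m+1}(h_k).
\]
So \eqref{speceq} says that $a_{\lambda,j}(q,p)=\Phi(Q_{\mu,j})$, and symmetry
follows from Theorem \ref{schurthm}. If $1\le j\le d/2$, the same theorem
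shows that $Q_{\mu,j}-Q_{\mu,j-1}$ is Schur-positive. Every Schur function of
degree $d$ is an $\N$-linear combination of the $F_{S,d}$
\cite[Theorem 7.19.7]{ec2}. Since $\Phi$ is linear, Lemma \ref{mergelem} gives
\[
a_{\lambda,j}(q,p)-a_{\lambda,j-1}(q,p)
=\Phi(Q_{\mu,j}-Q_{\mu,j-1})\in\N[q,p].\qedhere
\]
\end{proof}

\end{document}
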